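\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{Rigidity of displacement convex\\ local functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

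\begin{document}
\maketitle

\begin{abstract}
We consider integral functionals of a probability density and finitely many of its
derivatives, on a weighted Riemannian manifold of dimension at least two.
We prove that such a functional can be displacement $K$-convex only if all the
derivatives can be removed by integration by parts.
The order, the constant $K$ and the dependence on the position are arbitrary.
Thus the convex first order functionals found by Carrillo and Slep\v{c}ev on the circle
have no analogue in higher dimensions.
As applications, we identify the translation invariant displacement convex local
functionals on a flat torus with the entropies of McCann's class, and we show that the
Wasserstein gradient flow of a local functional is never $K$-contractive if it is an
equation of order higher than two.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the question of which energies are convex along optimal
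transport.
Following McCann~\cite{Mc1}, a functional $\cF$ on the Wasserstein space over a Riemannian
manifold $M$ is called \emph{displacement $K$-convex} if every two measures are the ends
of a minimal geodesic $(\mu_t)_{t\in[0,1]}$ with
\[ \cF(\mu_t)\le(1-t)\cF(\mu_0)+t\cF(\mu_1)-\frac K2(1-t)tW_2(\mu_0,\mu_1)^2 . \]
This property and its variants lie behind many results on ground states, functional
inequalities and gradient flows (see \cite{AGS}, \cite{Vi}, and \cite{Prox} for a recent one).

The basic examples are McCann's internal, potential and interaction energies.
On a manifold with a weighted measure $\omega$, Ohta and Takatsu~\cite{OT} studied a large
class of \emph{generalized relative entropies}, which are of the form
\begin{equation}\label{eq:H}
 H(\rho\omega)=\int_M\{h(\rho)+\Psi\rho\}\,d\omega .
\end{equation}
They showed that $\Ric_N\ge0$ together with $\Hess\Psi\ge K$ characterizes the
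$K$-convexity of a whole family of such entropies (\cite[Theorem~5.7]{OT}).
The key to their proof, as in \cite{Mc1} and \cite{LV}, is the Jacobian equation
$\rho_t(T_t)\bJ_t=\rho_0$ for the transport maps $T_t$.
It turns the convexity of $H$ into a property of $\bJ_t$ along each single trajectory.

No derivative of $\rho$ appears in these examples, whereas many important energies are
\emph{local functionals}
\begin{equation}\label{eq:F}
 \cF(\rho)=\int_M F(x,\rho,\nabla\rho,\dots,\nabla^k\rho)\,d\omega
\end{equation}
of positive order.
For instance, the Dirichlet energy and the Fisher information generate the thin film and
the quantum drift-diffusion equations, and their lack of displacement convexity is a known
obstacle in the study of these equations (see \cite{GST}, \cite{MMS}).
Villani asked for displacement convex functionals beyond the three basic types
(\cite[Open Problem~5.17]{Vi}).
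Carrillo and Slep\v{c}ev~\cite{CS} then discovered that, on the circle,
\begin{equation}\label{eq:CS}
 \int_{S^1}|\del_x(\rho^\beta)|^2\,dx, \qquad -\frac32\le\beta\le-1,
\end{equation}
is displacement convex.
Whether any functional involving derivatives is displacement convex in dimension $n\ge2$
has, to our knowledge, remained open, already for $k=1$ on the flat torus.
A different rigidity phenomenon in dimension $n\ge2$ was found by Cavagnari, Savar\'e and
Sodini~\cite{CSS}, but it concerns functionals which are continuous with respect to $W_2$.
\medskip

In this article, we settle the question in the negative, for all orders and all manifolds.
Our main theorem (Theorem~\ref{th:main}) says the following.
\emph{Let $n\ge2$ and let $F$ be any smooth function of $x$, of $\rho>0$ and of finitely
many derivatives of $\rho$.
If \eqref{eq:F} is displacement $K$-convex on smooth positive densities for some $K\in\R$,
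then its Euler--Lagrange expression contains no derivative of $\rho$.}
For compact $M$ this means that
\[ \cF(\rho)=\int_M G(x,\rho)\,d\omega \]
for some function $G$, as in \eqref{eq:H}.
Nothing is assumed on the sign of $F$, on its growth, or on its behavior as $\rho\to0$.
The last point matters, since the integrands in \eqref{eq:CS} are singular at $\rho=0$.

For $k=1$ we need only the continuity of $F$ (Theorem~\ref{th:first}), so that the total
variation and all the energies $\int\rho^\beta|\nabla\rho|^\alpha\,d\omega$, $\alpha>0$,
are covered.
On a flat torus we obtain a complete list: the translation invariant $K$-convex local
functionals are, up to constants, the entropies generated by McCann's class $\DC_n$
(Theorem~\ref{th:torus}).
Finally, the gradient flow of \eqref{eq:F} can be $K$-contractive only if it is an equation
of order at most two (Theorem~\ref{th:flow}).
For second order diffusions, the contractive cases are described in \cite{BC} and, for
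the porous medium equation and other Wasserstein distances, in \cite{HL}.

We use the standard Jacobian equation, which also appears in \cite{OT}, with a rapidly oscillating Jacobian.
Adding a small oscillation to the potential of a geodesic leaves the initial density
unchanged and creates \emph{wrinkles} in the later ones.
The unperturbed geodesic contributes only a fixed constant to the convexity inequality,
while the wrinkles can be made as steep as we wish.
If $n\ge2$, then there are optimal maps with differential $\diag(2,1/2,1,\dots,1)$ at a
point, and we use them in two ways.
Stretching the wrinkles while preserving the underlying density shows that their energy
grows at most polynomially in their steepness.
Transporting them forth and back shows that it grows faster than any polynomial, unless
it vanishes.
Oscillating test functions are a classical tool in the calculus of variations
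(see \cite{Me}, \cite{BCO}), and Lemma~\ref{lm:reduce} is a variant of the classical
reduction of the order of a Lagrangian (see \cite{AD}).

The plan is the following.
Section~\ref{sc:pre} fixes the setting, and Section~\ref{sc:wr} describes wrinkles along
geodesics.
Their energy is computed in Section~\ref{sc:en}.
The main theorem is proved in Section~\ref{sc:rig}, and Section~\ref{sc:app} contains the
applications.

\section{Preliminaries}\label{sc:pre}

\subsection{Regular geodesics}

Let $(M,g)$ be a connected Riemannian manifold without boundary of dimension $n\ge2$,
with distance function $d$.
Our arguments are local and $M$ need not be complete, so that domains in $\R^n$ are allowed.
Fix $\omega=e^{-f}\vol_g$ with $f\in C^\infty(M)$, and put
$\dv_\omega V:=e^f\dv(e^{-f}V)$.
We denote by $\cP_+(M)$ the set of probability measures $\rho\omega$ with $\rho$ smooth and
positive.
Every finite jet with positive value, at any point, is the jet of such a density.

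For $\phi\in C_c^\infty(M)$, set $T_t(x):=\exp_x(t\nabla\phi(x))$.
We say that $\phi$ is \emph{regular} on a compact interval $I\ni0$ if $T_t$ is defined and
is a diffeomorphism of $M$ for all $t\in I$.
This property is stable under $C^2$-small perturbations supported in a fixed compact set,
and every $\phi$ is regular on a short interval around $0$.
For $\mu=\rho\omega\in\cP_+(M)$, we then call
$\mu_t=\rho_t\omega:=(T_t)_\sharp\mu$, $t\in I$, a \emph{regular geodesic}.
It stays in $\cP_+(M)$ and satisfies the \emph{Jacobian equation}
\begin{equation}\label{eq:Jac}
 \rho_t\big(T_t(x)\big)\bJ_t(x)=\rho(x),\qquad \bJ_t:=e^{f-f(T_t)}\det(DT_t).
\end{equation}
The next lemma is standard. We write $\|\nabla\phi\|_\mu^2:=\int_M|\nabla\phi|^2\,d\mu$.

\begin{lemma}\label{lm:HJ}
Let $\phi$ be regular on $I$, and define $\phi_t\in C_c^\infty(M)$ by
$\phi_t\circ T_t=\phi+t|\nabla\phi|^2/2$.
Then $T_t\circ T_s^{-1}=\exp((t-s)\nabla\phi_s)$ for $s,t\in I$.
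For $s<t$, we have
\begin{equation}\label{eq:dual}
 \phi_t(y)-\phi_s(x)\le\frac{d(x,y)^2}{2(t-s)}\qquad(x,y\in M)
\end{equation}
and $W_2(\mu_s,\mu_t)=(t-s)\|\nabla\phi\|_\mu$.
In particular, regular geodesics are minimal.
\end{lemma}

\begin{proof}
For $v\in T_xM$, $DT_t(v)$ is a Jacobi field along $\gamma(t):=T_t(x)$. Hence
\[ \langle DT_t(v),\dot\gamma(t)\rangle=d\phi(v)+t\Hess\phi(v,\nabla\phi)
 =d(\phi_t\circ T_t)(v). \]
Thus $\nabla\phi_t(\gamma(t))=\dot\gamma(t)$, which is the first assertion.
Differentiating the definition of $\phi_t$ gives $\del_t\phi_t=-|\nabla\phi_t|^2/2$.
Therefore $\frac{d}{dr}\phi_r(\eta(r))\le|\dot\eta(r)|^2/2$ along every curve $\eta$, and
\eqref{eq:dual} follows.
Integrating \eqref{eq:dual} against any coupling of $\mu_s$ and $\mu_t$ yields
$W_2(\mu_s,\mu_t)\ge(t-s)\|\nabla\phi\|_\mu$.
The coupling $(T_s,T_t)_\sharp\mu$ gives the reverse inequality.
\end{proof}

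The assumption $n\ge2$ enters the proof of the main theorem through the matrix
\[ B_*:=\diag\Big(1,-\frac12,0,\dots,0\Big). \]
Note that $\det(I+B_*)=1$, and that $I+tB_*$ is positive-definite for $-1<t<2$.

\begin{lemma}\label{lm:model}
Given $x_0\in M$, an orthonormal basis of $T_{x_0}M$ and $a\in(0,1)$, there is
$\phi\in C_c^\infty(M)$ which is regular on $[-a,1+a]$ and satisfies
$\nabla\phi(x_0)=0$, $\Hess\phi(x_0)=B_*$.
\end{lemma}

\begin{proof}
Take a smooth function $\beta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$.
On $\R^n$, put $\psi(x):=\beta(L^{-1}\log|x|)\langle B_*x,x\rangle/2$.
Then $D^2\psi=\beta B_*+O(L^{-1})$ uniformly.
Thus we can fix $L$ so that $I+tD^2\psi\ge\frac{1-a}4I$ for all $t\in[-a,1+a]$.
In normal coordinates at $x_0$, let $\phi(x):=\delta^2\psi(x/\delta)$.
Then $T_t$ is the identity outside a ball of radius $O(\delta)$, and
$DT_t=I+tD^2\psi(x/\delta)+O(\delta)$ in the coordinates.
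For small $\delta$, the symmetric part of $DT_t$ is uniformly positive-definite, so that
$T_t$ is a diffeomorphism.
\end{proof}

\subsection{Local functionals}

A \emph{Lagrangian} of order $k$ is a function $F$ on the bundle of $k$-jets of positive
functions on $M$.
It is assumed to be smooth, except in Subsection~\ref{ssc:first}.
We write $J^k_x\rho$ for the $k$-jet of $\rho$ at $x$, and set
\[ F[\rho](x):=F(J^k_x\rho),\qquad \cF(\rho):=\int_MF[\rho]\,d\omega . \]
If $M$ is noncompact, then only differences
$\cF(\tilde\rho)-\cF(\rho):=\int_M(F[\tilde\rho]-F[\rho])\,d\omega$ for functions
coinciding outside a compact set will be used.

\begin{definition}[$K$-convexity]\label{df:conv}
We say that $\cF$ is \emph{$K$-convex on $\cP_+(M)$} if
\[ t\ \longmapsto\ \cF(\rho_t)-\cF(\rho_0)-\frac K2t^2\|\nabla\phi\|^2_{\mu_0} \]
is convex along every regular geodesic.
\end{definition}

This is a weak requirement.
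On a compact manifold, the minimal geodesic between two absolutely continuous measures is
unique (\cite{Mc2}).
Hence, by Lemma~\ref{lm:HJ}, $\cF$ is $K$-convex on $\cP_+(M)$ as soon as it is the
restriction of some displacement $K$-convex functional on the whole Wasserstein space.

The \emph{Euler--Lagrange expression} $E$ of $F$ and its linearization $L_\rho$ are
defined by
\[ \frac{d}{ds}\cF(\rho+s\eta)\Big|_{s=0}=\int_ME[\rho]\,\eta\,d\omega,\qquad
 L_\rho\eta:=\frac{d}{ds}E[\rho+s\eta]\Big|_{s=0} \]
for $\eta\in C_c^\infty(M)$.
The \emph{order} of $E$ is the least $\ell$ such that $E$ is a function of $\ell$-jets.
The real differential operator $L_\rho$ is symmetric in $L^2(\omega)$, because it represents
the second variation of $\cF$.
Its coefficients of order $\ell$ are $\del E/\del\rho_\alpha$, $|\alpha|=\ell$, where
$\rho_\alpha$ is the jet coordinate corresponding to $\del^\alpha\rho$.
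The symmetry would force them to vanish if $\ell$ were odd.
Therefore $\ell=2j$ is even.
If $j\ge1$, then the \emph{principal symbol}
\[ \sigma_\rho(x,\xi):=(-1)^j\sum_{|\alpha|=2j}
 \frac{\del E}{\del\rho_\alpha}[\rho](x)\,\xi^\alpha,\qquad \xi\in T_x^*M, \]
is nonzero for some $\rho\omega\in\cP_+(M)$ and some $(x,\xi)$.

Along a regular geodesic we have
\begin{equation}\label{eq:first}
 \frac{d}{dt}\cF(\rho_t)=\int_M\langle\nabla E[\rho_t],\nabla\phi_t\rangle\,d\mu_t
 =\int_M d(E[\rho_t])(\del_tT_t)\,d\mu .
\end{equation}
Differentiating once more and putting $\eta:=-\dv_\omega(\rho\nabla\phi)$, we find that the
$K$-convexity implies
\begin{equation}\label{eq:second}
 \int_M\eta\,L_\rho\eta\,d\omega+\int_M\Hess(E[\rho])(\nabla\phi,\nabla\phi)\,d\mu
 \ge K\|\nabla\phi\|_\mu^2
\end{equation}
for all $\mu=\rho\omega\in\cP_+(M)$ and $\phi\in C_c^\infty(M)$.

\section{Wrinkles along geodesics}\label{sc:wr}

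Fix an integer $j\ge1$ and put $S^1:=\R/2\pi\Z$.
By a \emph{phase} we mean a function $\theta$ on an open set $O\subset M$, such that $O$ is
a finite disjoint union of coordinate domains in each of which $\theta$ is the first
coordinate.

\begin{definition}[Wrinkles]\label{df:wr}
Let $\theta$ be a phase on $O$ and $c\in C_c^\infty(O)$.
A \emph{wrinkle of $\rho$} of order $j$, with phase $\theta$ and amplitude $c$, is a family
\[ \rho^\ve(x)=\rho(x)+\ve^jH\big(x,\theta(x)/\ve,\ve\big), \]
where $H$ is smooth on $O\times S^1\times[0,\ve_0)$, vanishes for $x$ outside a compact
subset of $O$, and satisfies $H(x,s,0)=\rho(x)c(x)\cos s$.
\end{definition}

For $\phi$ regular on $I$, $t\in I$ and $\xi\in T_x^*M$, we set
\[ (T_t)_*\xi:=\xi\circ DT_t(x)^{-1},\qquad
 q^\phi_t(x,\xi):=t\cdot(T_t)_*\xi\Big(D(\exp_x)_{t\nabla\phi(x)}(\xi^\sharp)\Big), \]
where $\xi^\sharp\in T_xM$ is the vector dual to $\xi$.

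\begin{lemma}\label{lm:wr}
Let $(\rho_t\omega)_{t\in I}$ be a regular geodesic with potential $\phi$, let $\theta$ be a
phase on $O$, and let $A\in C_c^\infty(O)$.
For small $\ve>0$, the function
\[ \phi^\ve:=\phi+\ve^{j+2}A\cos(\theta/\ve) \]
is regular on $I$.
Let $(\rho^\ve_t\omega)_{t\in I}$ be the geodesic it generates from $\rho_0\omega$.
Then, for each $t\in I$, $\rho_t^\ve$ is a wrinkle of $\rho_t$ of order $j$ with phase
$\theta_t:=\theta\circ T_t^{-1}$ and amplitude
$\big(A\,q^\phi_t(\cdot,d\theta)\big)\circ T_t^{-1}$.
\end{lemma}

\begin{proof}
The regularity follows from $\|\phi^\ve-\phi\|_{C^2}=O(\ve^j)$.
Fix $t$.
The transport map of $\phi^\ve$ is $x\mapsto\mathcal T(x,\theta(x)/\ve,\ve)$, where
\[ \mathcal T(x,s,\ve):=\exp_x\Big(t\big\{\nabla\phi-\ve^{j+1}A\sin s\,\nabla\theta
 +\ve^{j+2}\cos s\,\nabla A\big\}\Big). \]
This is smooth in $(x,s,\ve)$ and differs from $T_t(x)$ by $O(\ve^{j+1})$.
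The differential of the transport map is
$D_x\mathcal T+\ve^{-1}\del_s\mathcal T\otimes d\theta$, which in coordinates equals
\[ DT_t-\ve^j\,tA\cos s\cdot D(\exp_x)_{t\nabla\phi}(\nabla\theta)\otimes d\theta
 +O(\ve^{j+1}). \]
Hence its Jacobian with respect to $\omega$ is $\mathcal J(x,\theta(x)/\ve,\ve)$, for a
smooth function
\[ \mathcal J(x,s,\ve)=\bJ_t(x)\big\{1-\ve^jA\,q^\phi_t(x,d\theta)\cos s+O(\ve^{j+1})\big\}. \]

Now consider the maps from $O\times S^1$ to $T_t(O)\times S^1$ given by
\[ (x,s)\ \longmapsto\ (y,s'):=\bigg(\mathcal T(x,s,\ve),\
 s+\frac{\theta_t(\mathcal T(x,s,\ve))-\theta(x)}{\ve}\bigg). \]
They depend smoothly on $\ve\ge0$, and $s'-s=O(\ve^j)$.
They coincide with $T_t\times\mathrm{id}$ for $\ve=0$, as well as for $x\notin\supp A$.
Thus they are diffeomorphisms for small $\ve$, and $(x,s)$ is a smooth function of
$(y,s',\ve)$ with $x=T_t^{-1}(y)+O(\ve^{j+1})$.
Moreover, $s=\theta(x)/\ve$ if and only if $s'=\theta_t(y)/\ve$.
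By \eqref{eq:Jac}, $\rho^\ve_t(y)$ is therefore the value at $s'=\theta_t(y)/\ve$ of
\[ \frac{\rho_0(x)}{\mathcal J(x,s,\ve)}
 =\rho_t(y)\Big\{1+\ve^j\big(A\,q^\phi_t(\cdot,d\theta)\big)\big(T_t^{-1}(y)\big)\cos s'
 +O(\ve^{j+1})\Big\}. \]
This is a smooth function of $(y,s',\ve)$, and it equals $\rho_t(y)$ for
$y\notin T_t(\supp A)$.
\end{proof}

The proof of the main theorem will use $\cF$ only through the following object.

\begin{definition}[Wrinkle energy]\label{df:w}
A \emph{wrinkle energy} of order $j$ for $\cF$ assigns to each $\mu=\rho\omega\in\cP_+(M)$ a
continuous function $w_\rho:T^*M\to[0,\infty)$ such that the following hold:
\begin{enumerate}[(W-1)]
\item $w_\rho(x,\cdot)$ depends only on the germ of $\rho$ at $x$.
\item The function $c\mapsto w_\rho(x,c^{1/j}\xi)$ is convex on $[0,\infty)$ and vanishes
at $0$.
\item For every wrinkle $\rho^\ve$ of $\rho$ of order $j$, with phase $\theta$ and
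amplitude $c$,
\[ \lim_{\ve\downarrow0}\{\cF(\rho^\ve)-\cF(\rho)\}
 =\int_Ow_\rho\big(x,|c|^{1/j}d\theta\big)\,d\mu . \]
\end{enumerate}
\end{definition}

By (W-2) and $w_\rho\ge0$, $w_\rho(x,\Lambda\xi)$ is non-decreasing in $\Lambda\ge0$, and
\begin{equation}\label{eq:grow}
 w_\rho(x,\Lambda\xi)\ge\Lambda^jw_\rho(x,\xi)\qquad\text{for}\ \Lambda\ge1 .
\end{equation}

\section{Energy of wrinkles}\label{sc:en}

In this section, $\cF$ is $K$-convex on $\cP_+(M)$ and $E$ has order $2j\ge2$.
We shall construct a nonzero wrinkle energy of order $j$.
Some care is needed because $F$ may contain derivatives of order higher than $j$, and these
are unbounded along a wrinkle.

\subsection{Principal symbol}

\begin{lemma}\label{lm:symbol}
The symbol $\sigma_\rho(x,\xi)$ is nonnegative, and it depends on $\rho$ only through
$J^j_x\rho$.
\end{lemma}

\begin{proof}
We work in a coordinate domain, with a real function $\chi\in C_c^\infty$ supported there
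and a constant covector $\xi$.
Apply \eqref{eq:second} to $\phi=\chi\cos(\xi\cdot x/\ve)$.
The leading term of $\eta$ is $\ve^{-2}\rho\chi|\xi|^2\cos(\xi\cdot x/\ve)$.
Multiplying by $\ve^{2j+4}$ and letting $\ve\downarrow0$, we obtain
$\int\sigma_\rho(x,\xi)\rho^2\chi^2|\xi|^4\,d\omega\ge0$.
Hence $\sigma\ge0$.

The fourth variation of $\cF$ at $\rho$ is the symmetric four-linear form
\[ \int_M\eta_1\,\Big(\del_{t_3}\del_{t_4}L_{\rho+t_3\eta_3+t_4\eta_4}
 \big|_{t_3=t_4=0}\Big)\eta_2\,d\omega , \]
which we extend to complex functions.
Evaluate it at $\eta_1=\chi e^{-i\xi\cdot x}$, $\eta_2=\bar\eta_1$,
$\eta_3=\chi e^{-i\zeta\cdot x}$ and $\eta_4=\bar\eta_3$.
The exponentials cancel, and we obtain a polynomial $p(\xi,\zeta)=p(\zeta,\xi)$.
Since $L$ has order $2j$, $p$ has degree at most $2j$ in $\xi$, and hence also in $\zeta$.
Its part of degree $2j$ in $\xi$ is
\[ \int_M\chi^2\sum_{\alpha,\beta}
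 \frac{\del^2\sigma(x,\xi)}{\del\rho_\alpha\del\rho_\beta}[\rho]\,
 \del^\alpha\eta_3\,\del^\beta\eta_4\,d\omega . \]
Suppose that $\sigma$ is a function of $l$-jets for some $l>j$.
The part of degree $2l$ in $\zeta$ of the last expression must vanish.
As $\chi$ is arbitrary, this means
\[ \sum_{|\alpha|=|\beta|=l}\frac{\del^2\sigma(x,\xi)}{\del\rho_\alpha\del\rho_\beta}\,
 \zeta^{\alpha+\beta}=0 \]
at every jet.
Thus $\sigma(x,\xi)$ is affine on every line in the direction $(\zeta^\alpha)_{|\alpha|=l}$.
Being nonnegative, it is constant on these lines.
These directions span the space of derivatives of order $l$, so that $\sigma$ is a function
of $(l-1)$-jets.
We conclude by induction.
\end{proof}

Accordingly, we also write $\sigma(J^j_x\rho,\xi)$ for $\sigma_\rho(x,\xi)$.

\subsection{Reduction of the order in one variable}

Fix coordinates $(x_1,x')$ on an open set.
Denote by $\rho_{l,\beta}$ the jet variable corresponding to
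$\del_1^l\del_{x'}^\beta\rho$, and abbreviate $\rho_l:=\rho_{l,0}$ in this subsection.
Let $P$ be a smooth function of $x$ and of finitely many jet variables, defined wherever
$\rho>0$.
Its \emph{$x_1$-order} is the largest $l$ such that $P$ depends on some $\rho_{l,\beta}$.
With the total derivatives $D_1$ and $D'$, we put
\[ P_l:=\sum_\beta\frac{\del P}{\del\rho_{l,\beta}}(D')^\beta,\qquad
 \delta_lP:=\sum_\beta(-D')^\beta\frac{\del P}{\del\rho_{l,\beta}} . \]
Thus $P_l$ is a differential operator in $x'$, and $P_l^*$ will be its formal adjoint.
The Euler--Lagrange expression of $P$ with respect to $dx$ is
$\mathsf E(P)=\sum_l(-D_1)^l\delta_lP$.
If $P$ has $x_1$-order at most $k$, $k\ge1$, then
\begin{equation}\label{eq:top}
 \mathsf E(P)=(-1)^k(\delta_kP)_k\,\rho_{2k}+(\text{terms of $x_1$-order less than }2k).
\end{equation}
We write $P\simeq\tilde P$ if $P-\tilde P$ is a total divergence.
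Then $\mathsf E(P)=\mathsf E(\tilde P)$, and the integrals of $P$ and $\tilde P$ change by
the same amount under compactly supported perturbations of $\rho$.

\begin{lemma}\label{lm:reduce}
If $\mathsf E(P)$ has $x_1$-order at most $2j$, $j\ge1$, then $P\simeq\tilde P$ for some
$\tilde P$ of $x_1$-order at most $j$.
\end{lemma}

\begin{proof}
Let $P$ have $x_1$-order $k>j$. It suffices to lower it by one.
By \eqref{eq:top}, $Q:=\delta_kP$ has $x_1$-order at most $k-1$.
Let $P^\tau$ be obtained from $P$ by multiplying all the variables $\rho_{k,\beta}$ by
$\tau$.
This substitution commutes with $D'$, so that $\frac{d}{d\tau}P^\tau\simeq Q\rho_k$.
Hence $P\simeq P^0+Q\rho_k$, where $P^0$ has $x_1$-order at most $k-1$.
It follows that
\[ \mathsf E(P)=(-1)^k(Q_{k-1}-Q_{k-1}^*)\rho_{2k-1}
 +(\text{terms of $x_1$-order less than }2k-1). \]
Since $2k-1>2j$, we have $Q_{k-1}=Q_{k-1}^*$.

Now let the superscript $\tau$ indicate the multiplication of the variables
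$\rho_{k-1,\beta}$ by $\tau$, which is allowed since $k-1\ge1$.
For $G:=\rho_{k-1}\int_0^1Q^\tau\,d\tau$ we find
\[ \delta_{k-1}G=\int_0^1\big\{Q^\tau+\tau(Q^*_{k-1})^\tau\rho_{k-1}\big\}\,d\tau
 =\int_0^1\frac{d}{d\tau}(\tau Q^\tau)\,d\tau=Q . \]
Therefore $G_{k-1}\rho_k\simeq Q\rho_k$.
On the other hand, $D_1G-G_{k-1}\rho_k$ has $x_1$-order at most $k-1$, and $D_1G\simeq0$.
This completes the proof.
\end{proof}

\subsection{Existence of a wrinkle energy}

For $\xi\in T_x^*M$, let $\xi^{\otimes j}$ be the $j$-jet at $x$ of $u^j/j!$, where $u$ is any
function with $u(x)=0$ and $du(x)=\xi$.
We define
\begin{align*}
 V_\rho(x,\xi;z)&:=\int_0^z(z-z')\,\sigma\big(J^j_x\rho+z'\xi^{\otimes j},\xi\big)\,dz',\\
 w_\rho(x,\xi)&:=\frac1{2\pi\rho(x)}\int_0^{2\pi}V_\rho\big(x,\xi;\rho(x)\cos s\big)\,ds .
\end{align*}

\begin{proposition}\label{pr:w}
The family $w_\rho$ is a wrinkle energy of order $j$ for $\cF$.
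Moreover, $w_\rho(x,\xi)>0$ whenever $\sigma_\rho(x,\xi)\neq0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:symbol}, $V_\rho$ is nonnegative and convex in $z$, and it is positive for
$z\ne0$ if $\sigma_\rho(x,\xi)\ne0$.
Since $\sigma$ is homogeneous of degree $2j$ in $\xi$, we also have
\begin{equation}\label{eq:hom}
 V_\rho(x,c^{1/j}\xi;z)=V_\rho(x,\xi;cz)\qquad\text{for}\ c\ge0 .
\end{equation}
These give all the assertions except (W-3).

To see (W-3), we may assume that $O$ is a single coordinate domain and that $\theta=x_1$.
Write $d\omega=v\,dx$.
As $\mathsf E(vF)=vE$ has order at most $2j$, Lemma~\ref{lm:reduce} provides $P\simeq vF$ of
$x_1$-order at most $j$.
The expression $vE$ does not depend on $\rho_{2j,\beta}$ for $\beta\ne0$.
Hence \eqref{eq:top} with $k=j$ shows that
\begin{equation}\label{eq:mult}
 (\delta_jP)_j\ \text{is the multiplication by}\ v\,\sigma(\cdot,dx_1).
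\end{equation}

For $Z\in C_c^\infty(O)$, let $P[\rho;Z]$ be the value of $P$ at the jet of $\rho$ with each
variable $\rho_{j,\beta}$ increased by $\del_{x'}^\beta Z$.
Put $\Phi(Z):=\int_O(P[\rho;Z]-P[\rho;0])\,dx$.
Integrating by parts in $x'$ and using \eqref{eq:mult}, we obtain
\[ \frac{d^2}{d\tau^2}\Phi(\tau Z)
 =\int_O\sigma\big(J^j_x\rho+\tau Z\,dx_1^{\otimes j},dx_1\big)Z^2\,d\omega . \]
Thus, by Taylor's formula,
\[ \Phi(Z)=\int_OZ\,(\delta_jP)[\rho]\,dx+\int_OV_\rho(x,dx_1;Z)\,d\omega . \]

Now let $\rho^\ve$ be a wrinkle, and set $Z_s:=\rho c\cos(s+j\pi/2)$.
We have $\del_1^l\del_{x'}^\beta(\rho^\ve-\rho)=O(\ve)$ for $l<j$, and
\[ \del_1^j\del_{x'}^\beta(\rho^\ve-\rho)=(\del_{x'}^\beta Z_s)\big|_{s=x_1/\ve}+O(\ve). \]
Since $P$ involves no other derivatives, averaging over the fast variable gives
\[ \cF(\rho^\ve)-\cF(\rho)=\int_O(P[\rho^\ve]-P[\rho])\,dx\ \longrightarrow\
 \frac1{2\pi}\int_0^{2\pi}\Phi(Z_s)\,ds . \]
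The linear part of $\Phi$ has zero average in $s$.
By \eqref{eq:hom}, the average of the remaining part is
$\int_Ow_\rho(x,|c|^{1/j}dx_1)\,d\mu$.
\end{proof}

\section{Rigidity}\label{sc:rig}

Until the end of Proposition~\ref{pr:zero}, we assume that $\cF$ is $K$-convex on $\cP_+(M)$
and that $w$ is a wrinkle energy of order $j$ for $\cF$.
The smoothness of $F$ will not be used there.

\subsection{Transfer inequality}

Let $a\in(0,1)$, let $\phi$ be regular on $[-a,1]$, and put $T:=T_1$.
We are going to create wrinkles at the time $-a$ and to compare them at the times $0$ and $1$.
With $\phi_{-a}$ as in Lemma~\ref{lm:HJ}, set
\[ b_t(x,\xi):=q^{\phi_{-a}}_{t+a}\big(T_{-a}(x),(T_{-a})_*\xi\big),\qquad t=0,1 . \]
These are quadratic forms in $\xi$, and they depend continuously on the $2$-jet of $\phi$
at $x$.
If $\nabla\phi(x)=0$ and $\Hess\phi(x)=B$, then $DT_t(x)=I+tB$ and
\begin{equation}\label{eq:b}
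 b_t(x,\xi)=(t+a)\big\langle\xi,(I-aB)^{-1}(I+tB)^{-1}\xi\big\rangle .
\end{equation}
Where $b_0$ and $b_1$ are positive-definite, we define
\[ \kappa(x,\xi):=\frac{b_1(x,\xi)}{b_0(x,\xi)},\qquad
 R(x,\xi):=\kappa(x,\xi)^{1/j}\,T_*\xi\ \in T^*_{T(x)}M \]
for $\xi\ne0$, and $R(x,0):=0$.
The map $R$ is continuous, and positively homogeneous of degree one in $\xi$.

\begin{proposition}[Transfer inequality]\label{pr:transfer}
Let $(\mu_t=\rho_t\omega)_{t\in[-a,1]}$ be a regular geodesic with potential $\phi$, and let
$\Omega$ be a coordinate domain on which $b_0$ and $b_1$ are positive-definite.
Then there is $C\ge0$ such that
\begin{equation}\label{eq:transfer}
 \int_\Omega w_{\rho_0}\big(x,\xi(x)\big)\,d\mu_0
 \le\frac12\int_\Omega w_{\rho_1}\big(T(x),R(x,\xi(x))\big)\,d\mu_0+C
\end{equation}
holds for every bounded Borel $1$-form $\xi$ vanishing outside a compact subset of $\Omega$.
The constant $C$ is independent of $\xi$.
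\end{proposition}

\begin{proof}
First let $\xi=\chi\,d\theta$, where $\theta$ is a phase on $O\subset\Omega$ and
$0\le\chi\in C_c^\infty(O)$.
Put $A:=\chi^j/b_0(\cdot,d\theta)$.
We apply Lemma~\ref{lm:wr} to the geodesic issuing from $\mu_{-a}$ with the potential
\[ \phi_{-a}+\ve^{j+2}\big(A\cos(\theta/\ve)\big)\circ T_{-a}^{-1}, \]
and we keep the time parameter $t\in[-a,1]$.
Then $\rho^\ve_{-a}=\rho_{-a}$.
Moreover, $\rho_0^\ve$ is a wrinkle of $\rho_0$ with phase $\theta$ and amplitude $\chi^j$,
while $\rho_1^\ve$ is a wrinkle of $\rho_1$ with phase $\theta\circ T^{-1}$ and amplitude
$(\chi^j\kappa(\cdot,d\theta))\circ T^{-1}$.
The $K$-convexity at the times $-a<0<1$ gives
\[ \cF(\rho^\ve_0)\le\frac1{1+a}\cF(\rho_{-a})+\frac a{1+a}\cF(\rho_1^\ve)
 -\frac{Ka}2\|\nabla\phi\|^2_{\mu_0}+o(1). \]
Let $\ve\downarrow0$, and use (W-3), $\mu_1=T_\sharp\mu_0$ and $a/(1+a)\le1/2$.
We obtain \eqref{eq:transfer} with
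\[ C:=\frac{\cF(\rho_{-a})-\cF(\rho_0)}{1+a}+\frac{a\{\cF(\rho_1)-\cF(\rho_0)\}}{1+a}
 -\frac{Ka}2\|\nabla\phi\|^2_{\mu_0}\ge0 . \]

In particular, we may take for $O$ a finite union of disjoint open coordinate cubes, and for
$\theta$ a nonconstant linear function on each of them.
By the Lebesgue differentiation theorem, a general $\xi$ is the almost everywhere limit of a
uniformly bounded sequence of such forms $\chi\,d\theta$, supported in a fixed compact subset
of $\Omega$.
The dominated convergence theorem completes the proof.
\end{proof}

\subsection{Polynomial upper bound}

Fix $\mu=\rho\omega\in\cP_+(M)$ and a closed coordinate ball $Y\subset M$.
For $\Lambda>0$, set
\[ m_\Lambda(x):=\max_{|\xi|\le\Lambda}w_\rho(x,\xi),\qquad
 \mathcal I(\Lambda):=\int_Ym_\Lambda\,d\mu . \]
We first construct transport maps which locally preserve $\mu$ and flatten the wrinkles.

\begin{lemma}\label{lm:flat}
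Let $a=3/4$, $x_0\in Y$, and let $e\in T^*_{x_0}M$ be a unit covector.
There are a potential $\phi$, regular on $[-a,1]$, and a coordinate neighborhood $\Omega$ of
$x_0$ such that the following hold for the geodesic with $\mu_0=\mu:$
\begin{enumerate}[{\rm (i)}]
\item $T(\Omega)\subset Y$, and $\rho_1=\rho$ on $T(\Omega)$.
\item $b_0$ and $b_1$ are positive-definite on $\Omega$, and $|R(x_0,e)|<2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the potential $\phi^0$ of Lemma~\ref{lm:model} for a basis whose first element is
$e^\sharp$.
For this potential, \eqref{eq:b} shows that $b_0$ and $b_1$ are positive-definite at $x_0$,
and that $\kappa(x_0,e)=(1+a)/(2a)=7/6$.
Since $T_*e=e/2$, we have $|R(x_0,e)|\le7/12$.
Hence the regularity and (ii), for small $\Omega$, hold for every sufficiently $C^2$-small
perturbation of $\phi^0$ supported near $x_0$.
It remains to find such a perturbation satisfying (i).

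By \eqref{eq:Jac}, the condition $\rho_1\circ T=\rho$ reads $\rho(T)\bJ_1/\rho-1=0$.
In normal coordinates at $x_0$, this is an equation $\mathcal G(x,D\phi,D^2\phi)=0$ with
$\mathcal G$ smooth near $(0,0,B_*)$ and
\[ \mathcal G(0,0,X)=\det(I+X)-1 . \]
Thus $\mathcal G(0,0,B_*)=0$, and the equation is elliptic near $(0,0,B_*)$.
There are arbitrarily small vectors $v$ such that $\exp_{x_0}v$ is an interior point of $Y$.
By the implicit function theorem, we find $X_v$ with $\mathcal G(0,v,X_v)=0$ and $X_v\to B_*$
as $v\to0$.
Adding to $\phi^0$ a quadratic polynomial times a fixed cut-off function, we obtain a
potential $u$, as $C^2$-close to $\phi^0$ as we wish, with $Du(0)=v$ and $D^2u(0)=X_v$.

Next, consider the Dirichlet problem on the unit ball $U\subset\R^n$
\[ \mathcal G\big(\delta x,\ Du(\delta x)+\delta Dz(x),\ D^2u(\delta x)+D^2z(x)\big)=0,
 \qquad z|_{\del U}=0, \]
for $z\in C^{2,1/2}(\overline U)$.
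It is solved by $z=0$ when $\delta=0$.
The linearization there is an elliptic operator with constant coefficients and no lower order
terms, so that it is an isomorphism onto $C^{0,1/2}(\overline U)$
(\cite[Theorem~6.14]{GT}).
The implicit function theorem gives solutions $z_\delta$ tending to $0$ in $C^{2,1/2}$ as
$\delta\downarrow0$, and they are smooth in $U$ by elliptic regularity
(\cite[Lemma~17.16]{GT}).
Take $\chi\in C_c^\infty(U)$ equal to $1$ near $0$, and put
$\phi(x):=u(x)+\delta^2(\chi z_\delta)(x/\delta)$.
Then $\phi$ solves the equation near $x_0$, and $\phi\to u$ in $C^2$ as $\delta\downarrow0$.
For small $\delta$, $T(x_0)$ is an interior point of $Y$, and (i) holds for small $\Omega$.
\end{proof}

\begin{proposition}\label{pr:poly}
There are $C',\gamma>0$ such that $\mathcal I(\Lambda)\le C'\Lambda^\gamma$ for all
$\Lambda\ge1$.
\end{proposition}

\begin{proof}
In the situation of Lemma~\ref{lm:flat}, we have $|R(x,\xi)|\le\frac23|\xi|$ on an open cone
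$\Gamma\subset T^*M\setminus0$ which contains $(x_0,e)$ and lies over a relatively compact
subset of $\Omega$.
The unit covectors over $Y$ form a compact set.
Thus finitely many of these cones $\Gamma_1,\dots,\Gamma_N$ cover all nonzero covectors over
$Y$.
Denote by $\Omega_i$ and $T^{(i)}$ the corresponding domains and maps, and by $C_i$ the
constants of Proposition~\ref{pr:transfer}.

Given $\Lambda$, choose a Borel $1$-form $\xi$ on $Y$ with $|\xi|\le\Lambda$ and
$w_\rho(x,\xi(x))=m_\Lambda(x)$.
Let $Y_i:=\{x\in Y\,|\,\xi(x)\in\Gamma_i\}$, and apply \eqref{eq:transfer} to the form equal
to $\xi$ on $Y_i$ and to $0$ elsewhere.
By (W-1) and Lemma~\ref{lm:flat}(i), we get
\[ \int_{Y_i}m_\Lambda\,d\mu\le\int_{\Omega_i}m_{2\Lambda/3}\circ T^{(i)}\,d\mu+C_i
 =\int_{T^{(i)}(\Omega_i)}m_{2\Lambda/3}\,d\mu+C_i\le\mathcal I(2\Lambda/3)+C_i . \]
Since $m_\Lambda=0$ wherever $\xi=0$, summing over $i$ gives
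\[ \mathcal I(\Lambda)\le N\,\mathcal I(2\Lambda/3)+\sum_{i=1}^NC_i . \]
Neither $N$ nor the $C_i$ depend on $\Lambda$, and the claim follows by iteration.
\end{proof}

\subsection{Vanishing of the wrinkle energy}

\begin{proposition}\label{pr:zero}
We have $w_\rho\equiv0$ for all $\rho\omega\in\cP_+(M)$.
\end{proposition}

\begin{proof}
Assume that $w_\rho(x_0,\xi_0)>0$, and put $\mu:=\rho\omega$.
Take a closed coordinate ball $Y$ centered at $x_0$, and $\gamma$ as in
Proposition~\ref{pr:poly}.
Fix $\lambda>1$ with $\lambda^{2\gamma}<2$.
Choose an orthonormal basis at $x_0$ in which the first two components of
$\xi_0=(\xi_{0,1},\dots,\xi_{0,n})$ are both nonzero.

For $a\in(0,1)$, let $\phi$ be as in Lemma~\ref{lm:model}, and let
$(\mu_t)_{t\in[-a,1+a]}$ be its geodesic with $\mu_0=\mu$.
Denote by $\beta_1=1$, $\beta_2=-1/2$, $\beta_3=\dots=\beta_n=0$ the eigenvalues of $B_*$.
By \eqref{eq:b},
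\[ \kappa(x_0,\xi_0)=\frac{1+a}a\cdot
 \frac{\sum_i\xi_{0,i}^2(1-a\beta_i)^{-1}(1+\beta_i)^{-1}}
 {\sum_i\xi_{0,i}^2(1-a\beta_i)^{-1}} . \]
As $a\uparrow1$, the terms with $i=1$ dominate both sums.
Hence $\kappa(x_0,\xi_0)\to2\cdot\frac12=1$.

We treat the reversed geodesic $(\mu_{1-t})_{t\in[-a,1]}$ in the same way.
Its potential is $-\phi_1$, and its transport map at time $1$ is $T^{-1}$.
The Hessian of $-\phi_1$ at the critical point $x_0$ is
\[ (I+B_*)^{-1}-I=\diag\Big(-\frac12,1,0,\dots,0\Big). \]
The second component of $T_*\xi_0$ is $2\xi_{0,2}\neq0$.
Therefore the function $\kappa'$ associated with the reversed geodesic satisfies
$\kappa'(x_0,T_*\xi_0)\to1$ as $a\uparrow1$.

Fix $a$ so that both of these numbers are less than $\lambda^j$.
Extend $\xi_0$ to a continuous $1$-form $\xi$, and take a closed ball $S\subset Y$ around
$x_0$.
If $S$ is small enough, then Proposition~\ref{pr:transfer} applies to the two geodesics on
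neighborhoods of $S$ and $T(S)$, respectively, and on $S$ we have
\[ \kappa(x,\xi(x))\le\lambda^j,\qquad \kappa'\big(T(x),T_*\xi(x)\big)\le\lambda^j,
 \qquad w_\rho(x,\xi(x))>0 . \]
Define
\[ h_0(\Lambda):=\int_Sw_\rho(x,\Lambda\xi)\,d\mu,\qquad
 h_1(\Lambda):=\int_Sw_{\rho_1}\big(T(x),\Lambda T_*\xi\big)\,d\mu . \]
We apply \eqref{eq:transfer} to $\Lambda\xi$ on $S$, and its counterpart for the reversed
geodesic to $\Lambda T_*\xi$ on $T(S)$.
Since $w$ is non-decreasing along rays, we obtain
\[ h_0(\Lambda)\le\frac12h_1(\lambda\Lambda)+C,\qquad
 h_1(\Lambda)\le\frac12h_0(\lambda\Lambda)+C \]
with $C$ independent of $\Lambda$.
Thus $h_0(\lambda^2\Lambda)\ge4h_0(\Lambda)-6C$.
By \eqref{eq:grow}, $h_0(\Lambda)\to\infty$ as $\Lambda\to\infty$.
Hence there is $\Lambda_0\ge1$ such that $h_0(\lambda^2\Lambda)\ge2h_0(\Lambda)>0$ for all
$\Lambda\ge\Lambda_0$.
For large $i\in\mathbb N$, Proposition~\ref{pr:poly} now yields
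\[ 2^ih_0(\Lambda_0)\le h_0(\lambda^{2i}\Lambda_0)
 \le\mathcal I\Big(\lambda^{2i}\Lambda_0\max_S|\xi|\Big)\le C''\lambda^{2\gamma i} \]
with $C''$ independent of $i$.
This contradicts $\lambda^{2\gamma}<2$.
\end{proof}

We can now prove our main result.

\begin{theorem}[Rigidity of convex local functionals]\label{th:main}
Let $(M,g,\omega)$ be a weighted Riemannian manifold of dimension $n\ge2$, and let $F$ be a
smooth Lagrangian of any order.
If $\cF$ is $K$-convex on $\cP_+(M)$ for some $K\in\R$, then
\[ E[\rho](x)=E_0\big(x,\rho(x)\big) \]
for some $E_0\in C^\infty(M\times(0,\infty))$.
If $M$ is compact, then there is $G\in C^\infty(M\times(0,\infty))$ such that
\[ \cF(\rho)=\int_MG\big(x,\rho(x)\big)\,d\omega \]
for all smooth positive functions $\rho$.
\end{theorem}

\begin{proof}
If $E$ had order $2j\ge2$, then its principal symbol would not vanish identically.
Proposition~\ref{pr:w} would give a nonzero wrinkle energy, contrary to
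Proposition~\ref{pr:zero}.
Hence $E$ has order zero.
For compact $M$, we integrate the first variation along the segment from the constant
function $1$ to $\rho$.
This gives the second assertion with $G(x,r):=F[1](x)+\int_1^rE_0(x,r')\,dr'$.
\end{proof}

\begin{remark}
(1) The theorem fails for $n=1$, by \eqref{eq:CS}.
Indeed, if $y=1/\rho$ is regarded as a function of the mass coordinate $m$, then
\eqref{eq:CS} equals $\beta^2\int y^{-2\beta-3}(\del_my)^2\,dm$.
This is a convex functional of $y$, and $y$ moves affinely along geodesics.

(2) The proof uses arbitrarily steep densities.
It does not exclude convexity on a restricted set of densities, such as a small
$C^k$-neighborhood of a given one.
Nonlocal functionals are also outside its scope.
\end{remark}

\section{Applications}\label{sc:app}

\subsection{Nonsmooth Lagrangians of first order}\label{ssc:first}

\begin{theorem}[First order functionals]\label{th:first}
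Let $n\ge2$, and let $F(x,r,p)$ be a continuous function of $r>0$ and $p\in T_x^*M$,
$x\in M$.
If $\cF(\rho)=\int_MF(x,\rho,d\rho)\,d\omega$ is $K$-convex on $\cP_+(M)$ for some
$K\in\R$, then $F(x,r,\cdot)$ is affine for all $x$ and $r$.
\end{theorem}

\begin{proof}
Put
\[ w_\rho(x,\xi):=\frac1{2\pi\rho}\int_0^{2\pi}
 \big\{F(x,\rho,d\rho+\rho\cos s\cdot\xi)-F(x,\rho,d\rho)\big\}\,ds , \]
where $\rho$ and $d\rho$ are evaluated at $x$.
This is continuous, and it satisfies (W-1) and (W-3) with $j=1$.

Apply Lemma~\ref{lm:wr} with $\phi=0$ and $I=[-1,1]$, so that $q^\phi_t(x,\xi)=t|\xi|^2$.
The $K$-convexity at the times $-1,0,1$ gives in the limit
$\int w_\rho(x,|A||d\theta|^2d\theta)\,d\mu\ge0$ for all $\theta$ and $A$.
Letting $A$ approximate a multiple of the characteristic function of a small ball, we obtain
$w_\rho\ge0$.
As the $1$-jet of $\rho$ at $x$ is arbitrary, this says that
\begin{equation}\label{eq:mean}
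 F(x,r,p)\le\frac1{2\pi}\int_0^{2\pi}F(x,r,p+\cos s\cdot\xi)\,ds
\end{equation}
for all $r$, $p$ and $\xi$.
By the maximum principle on line segments, $F(x,r,\cdot)$ is convex, which gives (W-2).
Thus $w$ is a wrinkle energy, and it vanishes by Proposition~\ref{pr:zero}.
Hence equality always holds in \eqref{eq:mean}, and $F(x,r,\cdot)$ is also concave.
\end{proof}

\subsection{Classification on flat tori}

McCann's class $\DC_n$ consists of the continuous convex functions $U:[0,\infty)\to\R$ such
that $U(0)=0$ and $s\mapsto s^nU(s^{-n})$ is convex on $(0,\infty)$
(\cite{Mc1}, \cite[Definition~3.1]{OT}).

\begin{theorem}[Translation invariant functionals]\label{th:torus}
Let $M=\R^n/\Z^n$, $n\ge2$, be equipped with the Lebesgue measure, and let $F$ be a smooth
Lagrangian independent of $x$.
Then the following are equivalent$:$
\begin{enumerate}[{\rm (A)}]
\item $\cF$ is $K$-convex on $\cP_+(M)$ for some $K\in\R$.
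\item $\cF$ is $0$-convex on $\cP_+(M)$.
\item $\cF(\rho)=\int_MU(\rho)\,dx+\mathrm{const}$ for some $U\in\DC_n$ which is smooth on
$(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (C) $\Rightarrow$ (B) is McCann's theorem
(\cite{Mc1}, or \cite{LV} on compact manifolds), and (B) $\Rightarrow$ (A) is trivial.
Assume (A).
By Theorem~\ref{th:main} and its proof, $\cF(\rho)=\int_MU(\rho)\,dx$ for some
$U\in C^\infty((0,\infty))$.
The rest is a variant of the usual proof of the necessity of McCann's condition
(cf.\ \cite{BC}), in which the behavior of $U$ at $0$ has to be determined.

Put $P(r):=rU'(r)-U(r)$.
By \eqref{eq:Jac}, $\cF(\rho_t)=\int U(\rho/\bJ_t)\bJ_t\,dx$ with
$\bJ_t=\det(I+tD^2\phi)$.
Its second derivative at $t=0$ is
\[ \mathcal Q(\rho,\phi):=\int\Big[P(\rho)\big\{|D^2\phi|^2-(\Delta\phi)^2\big\}
 +\rho P'(\rho)(\Delta\phi)^2\Big]\,dx . \]
Given smooth functions $\rho>0$ and $\phi$ on $\R^n$ with $\phi$ compactly supported, we use
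on $M$ the potential $\delta^2\phi(x/\delta)$, and a probability density equal to
$\rho(x/\delta)$ near its support.
Then (A) gives $\delta^n\mathcal Q(\rho,\phi)\ge O(\delta^{n+2})$, and hence
$\mathcal Q(\rho,\phi)\ge0$ on $\R^n$.
By approximation, this remains true if $\phi$ is only $C^{1,1}$, and $\rho$ equals a constant
$r>0$ on the unit ball and a constant $r_0>0$ outside it.

Let $\phi$ be radial and compactly supported, with radial derivative $|x|$ for $|x|\le1$ and
$|x|^{1-n}\beta(|x|/L)$ for $|x|\ge1$.
Here $\beta$ is a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Then $D^2\phi=I$ on the unit ball, and $\int_{|x|>1}(\Delta\phi)^2\,dx=O(L^{-n})$.
Since $\int\{|D^2\phi|^2-(\Delta\phi)^2\}\,dx=0$, we may subtract $P(r_0)$ from $P(\rho)$ in
$\mathcal Q$.
Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:Mc}
 nrP'(r)\ge(n-1)\{P(r)-P(r_0)\}\qquad\text{for all}\ r,r_0>0 .
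\end{equation}
The choice $r_0=r$ gives $rU''(r)=P'(r)\ge0$.
By \eqref{eq:Mc}, $P$ is bounded below, so that $P_0:=\lim_{r\downarrow0}P(r)$ is finite.
From $(U(r)/r)'=P(r)/r^2$ we deduce $\lim_{r\downarrow0}U(r)=-P_0$.
Replacing $U$ by $U+P_0$, we may assume that $U(0)=P_0=0$.
Then \eqref{eq:Mc} yields $nrP'(r)\ge(n-1)P(r)$, which is equivalent to the convexity of
$s^nU(s^{-n})$.
\end{proof}

\subsection{Contraction of gradient flows}

The Wasserstein gradient flow of a local functional $\cF$ is the equation
\begin{equation}\label{eq:flow}
 \frac{\del\rho}{\del t}=\dv_\omega\big(\rho\nabla E[\rho]\big),
\end{equation}
whose order is $2j+2$ if $E$ has order $2j$.
The passage from contraction to convexity below is the one used by Bolley and
Carrillo~\cite{BC} for nonlinear diffusions.

\begin{theorem}[Contractive gradient flows]\label{th:flow}
Let $M$ be compact with $n\ge2$, and let $F$ be a smooth Lagrangian.
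Suppose that every $\mu\in\cP_+(M)$ is the initial datum of a short time solution
$\mu(t)$ of \eqref{eq:flow} which is smooth up to $t=0$.
Suppose also that there is $K\in\R$ such that any two of these solutions satisfy
\[ W_2\big(\mu(t),\nu(t)\big)\le e^{-Kt}W_2(\mu,\nu) \]
for small $t>0$.
Then $E$ has order zero, so that \eqref{eq:flow} has order at most two.
\end{theorem}

\begin{proof}
Let $(\mu_s=\rho_s\omega)_{s\in I}$ be a regular geodesic with potential $\phi$, and put
$h(s):=\cF(\rho_s)$.
For $s_0<s_1$ in $I$, Lemma~\ref{lm:HJ} and the hypothesis imply
\[ \int_M\phi_{s_1}\,d\mu_{s_1}(t)-\int_M\phi_{s_0}\,d\mu_{s_0}(t)
 \le\frac{W_2(\mu_{s_0}(t),\mu_{s_1}(t))^2}{2(s_1-s_0)}
 \le e^{-2Kt}\frac{s_1-s_0}2\|\nabla\phi\|^2_{\mu_0}, \]
with equality at $t=0$.
By \eqref{eq:flow} and \eqref{eq:first}, the derivative of $\int_M\phi_s\,d\mu_s(t)$ at $t=0$
is $-h'(s)$.
Comparing the derivatives of both sides, we obtain
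\[ h'(s_1)-h'(s_0)\ge K(s_1-s_0)\|\nabla\phi\|^2_{\mu_0}. \]
Thus $\cF$ is $K$-convex on $\cP_+(M)$, and Theorem~\ref{th:main} applies.
\end{proof}

\end{document}
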